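\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dimH}{\dim_H}
\newcommand{\dimSF}{\dim_{\mathcal{SF}}}
\newcommand{\dimsp}{\dim_{\mathrm{sp}}}
\newcommand{\Leb}{\mathcal L}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sim}{Sim}
\title{Packing sets by rigid motions without Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
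\begin{document}
\maketitle

\begin{abstract}
Let $E\subset\R^d$ be a Borel set and $\Theta$ a Borel family of rigid motions. Cheong, Pham, and Shen proved that the union $\Theta(E)$ has positive measure if $\dimSF E+\dimH\Theta>d(d+1)/2$, where $\dimSF E\le\dimH E$ is the spherical Fourier dimension. We show that $\dimSF E$ can be replaced by $\dimsp E-\kappa$, and that the orbit of a single point of $E$ then has positive measure. Here $\dimsp E\ge\dimH E$ is an average of the dimensions of the local affine spans of $E$, and $\kappa\in\{0,\frac12,1\}$ depends on the affine hull of $E$. Each value of $\kappa$ is optimal. For self-similar sets that span $\R^d$, however small their dimension, and for Ahlfors regular sets of dimension greater than $d-1$, this gives the sharp condition $\dimH\Theta>d(d-1)/2+1$. For planar Ahlfors regular sets of dimension $s$, we show that the sharp threshold is $5/2$ when $1/2\le s\le1$ and $2$ when $1<s<2$. Without regularity, the second threshold is at least $2+(2-s)/3$.
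\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.} 28A75, 28A80, 42B10.

\noindent\textbf{Keywords.} Packing sets, rigid motions, Ahlfors regular sets, self-similar sets, Dolgopyat's method.

\tableofcontents

\section{Introduction}

Let $d\ge2$. A rigid motion $\theta=(g,z)\in\Isom(\R^d)=O(d)\times\R^d$ acts by $\theta(x)=gx+z$. For Borel sets $E\subset\R^d$ and $\Theta\subset\Isom(\R^d)$, put
\[
\Theta(x)=\{\theta(x):\theta\in\Theta\},\qquad \Theta(E)=\bigcup_{x\in E}\Theta(x).
\]
We call $\Theta(x)$ the \emph{orbit} of $x$. The packing problem is to decide how large $\Theta$ can be when $\Theta(E)$ is Lebesgue null, that is, to estimate the \emph{packing threshold}
\[
t_*(E)=\sup\{\dimH\Theta:\Theta\text{ is Borel and }\Leb^d(\Theta(E))=0\}.
\]
The dimensions of $O(d)$ and $\Isom(\R^d)$ are denoted by
\[
m=\frac{d(d-1)}2,\qquad n=m+d.
\]
We write $X\lesssim Y$ for an inequality whose constant does not depend on the scale, and $e(t)=e^{2\pi it}$. A measure $\mu$ is \emph{$s$-Frostman} if $\mu(B(x,r))\lesssim r^s$ for all balls. A compact set is \emph{$s$-Ahlfors regular} if it carries a probability measure for which every ball of radius $r\le1$ centred in the set has mass comparable to $r^s$. A \emph{self-similar set} is the attractor of finitely many contracting similarities, with no separation assumed.

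The subject goes back to unions of lines, circles, and planes. For example, Oberlin \cite{Oberlin} proved that a family of $k$-planes of codimension less than $k$ has a union of positive measure. General sets $E$ were first treated by Iosevich, Mattila, Palsson, Pham, Pham, Senger, and Shen \cite{IMPPSS}. They used the \emph{spherical Fourier dimension} $\dimSF E$, the supremum of the $\beta\le d$ for which $E$ carries a compactly supported probability measure with
\[
\sigma(\mu)(r):=\int_{S^{d-1}}|\wh\mu(r\omega)|^2\,d\omega\lesssim(1+r)^{-\beta}.
\]
Their theorem concerns product families. Cheong, Pham, and Shen \cite[Theorem 1.1]{CPS} extended it to all Borel families:
\begin{equation}\label{eq:CPS}
t_*(E)\le n-\dimSF E,\qquad
\dimH\Theta(E)\ge\min\{d,\ \dimSF E+\dimH\Theta-m\}.
\end{equation}
By the estimates of Mattila \cite{Mattila87}, Wolff \cite{Wolff}, and Du and Zhang \cite{DZ},
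\[
\beta_d(\dimH E)\le\dimSF E\le\dimH E,\qquad
\beta_d(s):=\max\Bigl\{\min\Bigl\{s,\frac{d-1}2\Bigr\},\ \frac{d-1}d\,s\Bigr\}.
\]

The first bound in \eqref{eq:CPS} is attained by the sphere \cite[Proposition 6.1]{CPS}, so an improvement has to use other information about $E$. There is much room for one. If $E$ is a Cantor set of small dimension, \eqref{eq:CPS} requires $\Theta$ to have almost full dimension. It is also natural to ask whether $\dimSF E$ can be replaced by $\min\{\dimH E,d-1\}$. The cap $d-1$ is forced by \cite[Proposition 6.2]{CPS}. For the special families $O(d)\times Z$, the condition $\dimH E+\dimH\Theta>n$ does suffice, by the intersection theorem of Mattila, Pham, Shen, and Tran \cite{MPST}, who credit its first proof to Yi.

We show that this replacement fails for general sets in every dimension. On the other hand, the full gain $d-1$ holds for a large class of sets, including sets of arbitrarily small dimension.

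\subsection{Main results}

Let $A$ be compact, $x\in A$, and $r,\eta>0$. Let $q_\eta(A,x,r)$ be the least integer $q\ge0$ such that $A\cap B(x,r)$ lies within distance $\eta r$ of an affine $q$-plane. We call a nonempty compact set $A$ \emph{$s$-spanning} if there are $\eta>0$ and $C$ such that
\begin{equation}\label{eq:spanning}
\sum_{j=1}^Nq_\eta(A,x,2^{-j})\ge sN-C,\qquad x\in A,\quad N\ge1.
\end{equation}
The \emph{spanning dimension} $\dimsp E$ is the supremum of the $s$ for which $E$ contains an $s$-spanning set. Condition \eqref{eq:spanning} is an averaged form of the diffuseness of \cite{BFKRW}. In particular, hyperplane diffuse sets have spanning dimension $d$.

\begin{proposition}\label{prop:dimension}
Let $E\subset\R^d$ be a nonempty Borel set whose affine hull has dimension $k$.
\begin{enumerate}
\item[(i)] One has $\dimH E\le\dimsp E\le k$.
\item[(ii)] If $E$ is $s$-Ahlfors regular, then $\dimsp E\ge\lceil s\rceil$.
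\item[(iii)] If $E$ is self-similar, then $\dimsp E=k$.
\end{enumerate}
\end{proposition}

With $k$ as above, set
\begin{equation}\label{eq:beta}
\kappa=\begin{cases}1,&k=d,\\ 1/2,&k=d-1,\\ 0,&k\le d-2,\end{cases}
\qquad
\beta(E)=\max\{\dimsp E-\kappa,\ \beta_d(\dimH E)\}.
\end{equation}

\begin{theorem}\label{thm:main}
The following hold for all nonempty Borel sets $E\subset\R^d$ and $\Theta\subset\Isom(\R^d)$.
\begin{enumerate}
\item[(i)] If $\beta(E)+\dimH\Theta>n$, then $\Leb^d(\Theta(x))>0$ for some $x\in E$. In particular, $t_*(E)\le n-\beta(E)$.
\item[(ii)] If $0<u<d$ and $\beta(E)+\dimH\Theta>m+u$, then $\dimH\Theta(x)\ge u$ for some $x\in E$.
\end{enumerate}
\end{theorem}

The second entry in the definition of $\beta(E)$ gives \cite[Corollary 1.2]{CPS} with a single orbit in place of the union. The main point is the first entry. When $k\le d-2$, it is always at least $\dimSF E$, so the theorem contains \eqref{eq:CPS}. When $k\ge d-1$, one may use the larger of $\beta(E)$ and $\dimSF E$. We make no claim about the Sobolev dimension bound in \cite[Theorem 1.1(i)]{CPS}.

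\begin{corollary}\label{cor:regular}
\leavevmode
\begin{enumerate}
\item[(i)] Let $E$ be self-similar, with affine hull of dimension $k\ge1$. Then
\[
t_*(E)=n-k\ \text{ if }k\le d-2,\qquad
t_*(E)\le m+\tfrac32\ \text{ if }k=d-1,\qquad
t_*(E)\le m+1\ \text{ if }k=d.
\]
Neither of the last two constants can be lowered.
\item[(ii)] If $E$ is $s$-Ahlfors regular and $s>d-1$, then $t_*(E)\le m+1$. For each $s\in(d-1,d)$, equality holds for some such $E$.
\end{enumerate}
\end{corollary}

Part (i) shows that all three values of $\kappa$ are optimal. It also shows that a self-similar Cantor set spanning a $k$-plane, $k\le d-2$, has the same threshold as the whole plane. As another example, let $E$ be a planar four-corner Cantor set of dimension $\eps$. Then \eqref{eq:CPS} requires $\dimH\Theta>3-\eps$ at best, whereas $\dimH\Theta>2$ suffices.

Neither hypothesis of part (ii) can be dropped.

\begin{theorem}\label{thm:lower}
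\leavevmode
\begin{enumerate}
\item[(i)] There is a $(d-1)$-Ahlfors regular set $E\subset\R^d$ with $t_*(E)\ge m+3/2$.
\item[(ii)] For every $s\in(d-1,d)$, there is a compact set $E\subset\R^d$ with $\dimH E=s$ and
\[
t_*(E)\ge m+1+\frac{d-s}3.
\]
\end{enumerate}
\end{theorem}

In the plane, these results determine the threshold, which jumps at dimension one.

\begin{corollary}\label{cor:plane}
For $d=2$,
\[
\max\{t_*(E):E\text{ is $s$-Ahlfors regular}\}=
\begin{cases}5/2,&1/2\le s\le1,\\ 2,&1<s<2.\end{cases}
\]
For $1/2\le s\le1$, the maximum over all Borel sets of dimension $s$ is also $5/2$.
\end{corollary}

We do not determine the threshold for arbitrary planar Borel sets of dimension $s\in(1,2)$. The results above place it between $2+(2-s)/3$ and $2+(2-s)/2$.

For similarities there is no loss $\kappa$. For $\Omega\subset\Sim(\R^d)=O(d)\times\R^d\times\R_{>0}$, write $\Omega(x)=\{rgx+z:(g,z,r)\in\Omega\}$.

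\begin{theorem}\label{thm:similarity}
The following hold for all nonempty Borel sets $E\subset\R^d$ and $\Omega\subset\Sim(\R^d)$.
\begin{enumerate}
\item[(i)] If $\dimsp E+\dimH\Omega>n+1$, then $\Leb^d(\Omega(x))>0$ for some $x\in E$.
\item[(ii)] If $0<u<d$ and $\dimsp E+\dimH\Omega>m+1+u$, then $\dimH\Omega(x)\ge u$ for some $x\in E$.
\end{enumerate}
\end{theorem}

Since $\dimsp E\ge\dimH E$, this contains parts (ii) and (iii) of \cite[Theorem 1.3]{CPS}.

\subsection{Main ideas of the proofs: from \texorpdfstring{$L^2$ to large $p$}{L2 to large p}}

We follow \cite{CPS} in estimating an averaging operator on the whole motion group and pairing it with a Frostman measure on $\Theta$. We let the test function depend on the point and study
\[
T_\mu f(g,z)=\int f_x(gx+z)\,d\mu(x).
\]
Suppose that each $f_x$ has frequencies of size $R$. An estimate $\|T_\mu f\|_p^p\lesssim R^{-\beta}\|f\|_p^p$ gives the threshold $n-\beta$ whatever the finite exponent $p$ is. For $p=2$, the gain $\beta$ cannot exceed $\dimH E$. For large $p$, only the motions for which the average has almost no cancellation matter.

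We count these motions one scale at a time. Suppose that $E$ spans $q$ directions inside a cube. If the contributions of its subcubes do not cancel, then $q$ independent phase differences must nearly vanish. This imposes $q$ linear conditions on $g$. A rotation cannot change the length of a frequency, so one of these conditions may be empty. This accounts for the loss $\kappa$. If $E$ lies in a proper affine subspace, this degeneracy affects only a thin set of frequencies, and a rescaling recovers half or all of the loss.

The induction is a form of Dolgopyat's method \cite{Dolgopyat}, as used for the fractal uncertainty principle by Dyatlov and Jin \cite{DJ} and Backus, Leng, and Tao \cite{BLT}. For a plane wave, our estimate is a large deviation bound for $\wh\mu$ of the kind proved by Tsujii \cite{Tsujii} and Khalil \cite{Khalil}. Averaging estimates in $L^p$ for special Cantor measures without Fourier decay are due to {\L}aba \cite{Laba}. The closest earlier results in spirit are those of Orponen and Shmerkin \cite{OS} and Cohen, Shmerkin, Wang, and Zakharov \cite{CSWZ}. Using Furstenberg set estimates, they showed that Marstrand--Mattila theorems for orthogonal projections hold for sets of directions of arbitrarily small dimension that are non-concentrated at every scale. We do not use their results.

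Section~\ref{sec:prelim} proves Proposition~\ref{prop:dimension} and reduces the packing theorems to $L^p$ estimates. Section~\ref{sec:cancel} contains the cancellation argument. Theorems~\ref{thm:main} and~\ref{thm:similarity} are proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} gives the examples, and with them Theorem~\ref{thm:lower} and the two corollaries.

\section{Preliminaries}\label{sec:prelim}

In this section, we establish the basic properties of the spanning dimension and show how an $L^p$ estimate controls orbits. We use Frostman's lemma \cite[Chapter 8]{MattilaBook} and the theorem of Vol'berg and Konyagin \cite{VK} that every nonempty compact set $A\subset\R^k$ is the support of a \emph{doubling} probability measure $\mu$. This means that $\mu(B(x,2r))\lesssim\mu(B(x,r))$ for $x\in A$ and $r>0$.

\subsection{The spanning dimension}

\begin{proof}[Proof of Proposition~\ref{prop:dimension}]
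The bound $\dimsp E\le k$ is clear. For (ii), suppose that $r\le1$ and that $E\cap B(x,r)$ lies within $\eta r$ of a $q$-plane. Covering it by $O(\eta^{-q})$ balls of radius $\eta r$ gives $r^s\lesssim\eta^{-q}(\eta r)^s$. For small $\eta$, this forces $q\ge\lceil s\rceil$. For (iii), each set $E\cap B(x,r)$ with $x\in E$ and $r\le1$ contains a similar copy of $E$ of ratio at least $cr$. Since $E$ contains the vertices of a nondegenerate $k$-simplex, $q_\eta(E,x,r)=k$ when $\eta$ is small.

It remains to show that $\dimsp E\ge s$ if $E$ carries a compactly supported $s$-Frostman probability measure $\mu$. Let $M=2^L$, and keep one unit dyadic cube of positive mass. Divide each kept cube $Q$ into $M^d$ children $Q_1,Q_2,\dots$, listed by decreasing mass. Since $\sum_{i\le M^d}1/i\le1+dL$, there is an index $N(Q)$ with
\[
N(Q)\,\mu(Q_{N(Q)})\ge\mu(Q)/(1+dL).
\]
Keep the first $N(Q)$ children. Let $A\subset\spt\mu$ be the compact set of limits of nested sequences $Q^0\supset Q^1\supset\cdots$ of kept cubes. Along any such sequence,
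\[
\prod_{j<J}N(Q^j)\ge(1+dL)^{-J}\frac{\mu(Q^0)}{\mu(Q^J)}\gtrsim(1+dL)^{-J}M^{sJ}.
\]
Let $x$ be its limit and put $\eta=M^{-2}$. There are $L$ dyadic numbers $r$ in $[\sqrt dM^{-j},\sqrt dM^{1-j})$. For each of them, the closure of every kept child of $Q^j$ meets $A\cap B(x,r)$, and $\eta r\le\sqrt dM^{-j-1}$. Hence $N(Q^j)\le C_dM^{q_\eta(A,x,r)}$. Taking logarithms and summing, we obtain
\[
\sum_{i=1}^{LJ}q_\eta(A,x,2^{-i})\ge sLJ-J\log_2\bigl(C_d(1+dL)\bigr)-O(1)
\]
uniformly in $x$ and $J$. Thus $\dimsp E\ge s-L^{-1}\log_2(C_d(1+dL))$. Letting $L\to\infty$ completes the proof.
\end{proof}

\subsection{Smoothing measures and orbits}

Let $\mu$ be a compactly supported probability measure on $\R^d$. For a Borel family $f=(f_x)$ of functions on $\R^d$, put $\|f\|_p^p=\int\|f_x\|_p^p\,d\mu(x)$. We say that $f$ has \emph{frequency $R$} if every $\wh{f_x}$ is supported in $\{R/2\le|\xi|\le2R\}$. We call $\mu$ \emph{$\beta$-smoothing} if there is $p\in[2,\infty)$ such that
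\begin{equation}\label{eq:smoothing}
\int_{O(d)}\int_{\R^d}|T_\mu f(g,z)|^p\,dz\,dg\lesssim R^{-\beta}\|f\|_p^p
\end{equation}
for all $R\ge1$ and all $f$ of frequency $R$. Here $dg$ is Haar probability measure. Every $\mu$ is $0$-smoothing, by Jensen's inequality.

\begin{lemma}\label{lem:transfer}
Let $\mu$ be $\beta$-smoothing, and let $\Theta\subset\Isom(\R^d)$ be the compact support of a $t$-Frostman probability measure $\tau$. Then, for $\mu$-almost every $x$:
\begin{enumerate}
\item[(i)] $\Leb^d(\Theta(x))>0$ if $\beta+t>n$;
\item[(ii)] $\dimH\Theta(x)\ge u$ if $0<u<d$ and $\beta+t>m+u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ have frequency $R$. In local coordinates on $\Isom(\R^d)$, apply the Sobolev inequality on cubes of side $1/R$, each of which has $\tau$-measure $O(R^{-t})$. This gives
\[
\int|T_\mu f|^p\,d\tau\lesssim R^{n-t}\sum_{j\le n}R^{-jp}\|\nabla^jT_\mu f\|_p^p.
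\]
A derivative of $T_\mu f$ of order $j$ is a finite combination, with bounded coefficients, of the functions $T_\mu(x^{\gamma'}\partial^\gamma f_x)$ with $|\gamma|,|\gamma'|\le j$. Thus \eqref{eq:smoothing} and Bernstein's inequality bound the right-hand side by $CR^{n-t-\beta}\|f\|_p^p$.

Let $\nu_x$ be the image of $\tau$ under $\theta\mapsto\theta(x)$. For dyadic $R\ge2$, let $P_R$ be the radial Littlewood--Paley projection to $\{R/2\le|\xi|\le2R\}$. Since $\iint(P_R\nu_x)f_x\,dy\,d\mu(x)=\int T_\mu(P_Rf)\,d\tau$ for every $f$, duality gives
\begin{equation}\label{eq:dual}
\Bigl(\int\|P_R\nu_x\|_{p'}^{p'}\,d\mu(x)\Bigr)^{1/p'}\lesssim R^{(n-t-\beta)/p}.
\end{equation}
If $\beta+t>n$, these bounds are summable. Then $\nu_x\in L^{p'}$ for almost every $x$, which proves (i).

In case (ii), we have $n-t-\beta<d-u$. So, for almost every $x$, \eqref{eq:dual} gives $\|P_R\nu_x\|_{p'}\lesssim_xR^{(d-u)/p}$ for all dyadic $R$. Fix such an $x$. Choose an even Schwartz function $\phi\ge0$ with $\phi\ge1$ on $B(0,2)$ and $\wh\phi$ compactly supported, and put $\phi_R=R^d\phi(R\,\cdot)$. Summing a geometric series gives $\|\nu_x*\phi_R\|_{p'}\lesssim_xR^{(d-u)/p}$. If $F$ is a union of $M$ balls of radius $1/R$, then
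\[
\nu_x(F)\lesssim\int_F\nu_x*\phi_R\lesssim_x(MR^{-u})^{1/p}.
\]
Suppose that $\dimH\Theta(x)<u'<u$. For every $j_0$, we can then cover $\Theta(x)$ using at most $2^{ju'}$ balls of radius $2^{-j}$ for each $j\ge j_0$. Hence $1\lesssim_x\sum_{j\ge j_0}2^{-j(u-u')/p}$, which fails for large $j_0$. This proves (ii).
\end{proof}

The next lemma accounts for the second entry in \eqref{eq:beta}. The analogous passage from spherical averages to pinned distances is due to Liu \cite{Liu}.

\begin{lemma}\label{lem:L2}
A compactly supported $s$-Frostman probability measure $\mu$ is $\beta$-smoothing for every $\beta<\beta_d(s)$.
\end{lemma}

\begin{proof}
We use the estimates of \cite{Mattila87,Wolff,DZ} in their weighted form:
\[
\sigma(w\mu)(r)\lesssim(1+r)^{-\beta}\int|w|^2\,d\mu,\qquad w\in L^2(\mu),\quad\beta<\beta_d(s).
\]
The Fourier transform of $T_\mu f(g,\cdot)$ at $\xi$ is $\wh{w_\xi\mu}(-g^T\xi)$, where $w_\xi(x)=\wh{f_x}(\xi)$. Integrating its squared modulus first in $g$ and then in $\xi$ gives \eqref{eq:smoothing} with $p=2$.
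\end{proof}

\section{The cancellation estimate}\label{sec:cancel}

In this section, we prove the main $L^p$ estimate. In view of a later rescaling, we work with a general set $\mathcal G$ of $d\times k$ matrices, where $1\le k\le d$, with the Hilbert--Schmidt norm $|\cdot|$. For a measure $\mu$ on $\R^k$ and $g\in\mathcal G$, the function $T_\mu f(g,z)$ is defined by the same formula as before.

Let $C_0\ge2$, $R\ge1$, and $1/R\le a\le1$. Let $\omega\in\R^d$ satisfy $|\omega|\le C_0$. We call a linear space $\mathcal X$ of $d\times k$ matrices \emph{transversal} if every $\zeta\in\R^k$ equals $X^T\omega$ for some $X\in\mathcal X$ with $|X|\le C_0|\zeta|$. We assume that $\mathcal G\subset B(0,C_0)$ is Borel, and that there are integers $n_1,n_2\in[0,dk]$ such that the following hold for every $g_0\in\mathcal G$.
\begin{enumerate}
\item[(A1)] If $C_0a\le\rho\le1$, then $\mathcal G\cap B(g_0,\rho)$ lies within $C_0(\rho^2+a)$ of $g_0+\mathcal X$, for some transversal $\mathcal X$ of dimension $n_1$.
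\item[(A2)] If $C_0/R\le\rho\le a$, then $\mathcal G\cap B(g_0,\rho)$ lies within $C_0\rho^2/a$ of $g_0+\mathcal X$, for some transversal $\mathcal X$ of dimension $n_2$.
\end{enumerate}

\begin{proposition}\label{prop:cancel}
Let $\mu$ be a doubling probability measure whose support $A\subset\R^k$ is $s$-spanning, and let $0<\eps<1$. There are $p\in[2,\infty)$ and $c,C>0$, depending only on $\mu,s,d,\eps,C_0$, with the following property. Suppose that \textup{(A1)} and \textup{(A2)} hold and that every $\wh{f_x}$ is supported in $B(R\omega,cR)$. Then, for every finite measure $\lambda$ on $\mathcal G$,
\begin{equation}\label{eq:cancel}
\int\|T_\mu f(g,\cdot)\|_p^p\,d\lambda(g)
\le C\Bigl(\sup_g\lambda(B(g,1/R))\Bigr)\,a^{-n_1}(aR)^{n_2}R^{\eps-s}\|f\|_p^p.
\end{equation}
\end{proposition}

The proof occupies the rest of the section. We first fix the parameters. Let $\eta$ be as in \eqref{eq:spanning}. Choose an odd integer $H>2k^2/\eps$ and an integer $h$ with $2^h\ge8H$. Let $K=2^L\ge2^h$ be a large number, to be specified at the end. The constants $C_1,C_2,C_3$ below depend only on $d,C_0,\eta,h$, and \emph{not on $K$}. By doubling, there is $w\in(0,1)$, depending on $K$, such that
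\begin{equation}\label{eq:doubling}
\mu(B(y,r/K))\ge3^kw\,\mu(B(y,\sqrt k\,r)),\qquad y\in A,\quad r>0.
\end{equation}
Put $\delta=wK^{-2}$, and choose $p\ge K$ so large that
\begin{equation}\label{eq:p}
(1-\delta)^{p/2}K^{dk}\le1.
\end{equation}
Finally, put $c=(8\pi p\sqrt d)^{-1}$.

\subsection{Choice of a grid}

For a cube $Q\subset\R^k$ of side $\ell$, let $q(Q)$ be the maximum of $q_\eta(A,x,2^{-h}\ell)$ over the $x\in A$ with $B(x,2^{1-h}\ell)\subset Q$. If there is no such $x$, put $q(Q)=0$.

For integers $0\le\nu<H$ and $0\le i<L$, translate the dyadic grid by $\frac\nu H(1,\dots,1)$. Let $\mathcal Q_j$ be the family of its half-open cubes of side
\[
\ell_j=2^{-i}K^{-j},
\]
and let $Q_j(x)$ be the one containing $x$. Let $N\ge0$ be the least integer with $\ell_N\le1/R$.

Fix $x\in A$ and an integer $l\ge0$. Since $H$ is odd, the numbers $2^l\nu/H$ are distinct multiples of $1/H$ modulo one. Also $2^{1-h}\le1/(4H)$. Therefore, for all but at most $k$ values of $\nu$, the ball $B(x,2^{1-h-l})$ lies in a single cube of side $2^{-l}$ of the $\nu$th grid. By \eqref{eq:spanning}, the mean of $\sum_{j<N}q(Q_j(x))$ over the pairs $(\nu,i)$ is at least $L^{-1}(1-k/H)(s\log_2R-O(1))$. Since $s\le k$, some pair satisfies
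\begin{equation}\label{eq:grid}
\prod_{j<N}K^{-q(Q_j(x))}\lesssim R^{\eps/2-s}.
\end{equation}
We split $f$ into $HL$ parts according to the first pair that works for $x$. We may thus fix $(\nu,i)$ and assume that \eqref{eq:grid} holds whenever $f_x\ne0$. From now on, cubes of $\mu$-measure zero are discarded.

The corresponding scales for matrices are
\[
\rho_j=\frac1{64C_0\sqrt k\,R\ell_j},\qquad -1\le j\le N,
\]
so that $\rho_{j+1}=K\rho_j$. Let $\mathcal I_j$ be the family of nonempty intersections of $\mathcal G$ with the half-open cubes of diameter $\rho_j$ in the grid based at the origin. We call these sets \emph{cells}. Each $J\in\mathcal I_j$ is a union of at most $K^{dk}$ cells of $\mathcal I_{j-1}$, and we fix a point $g_J\in J$. For $g,g'\in J$,
\begin{equation}\label{eq:small}
R|(g-g')v|\le\frac1{64C_0}\frac{|g-g'|}{\rho_j}\le\frac1{64C_0}
\qquad\text{if }|v|\le\sqrt k\,\ell_j.
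\end{equation}

\subsection{Construction of majorants}

We would like a small translation to act as multiplication by a scalar, up to a small relative error. This holds if each function is replaced by the sequence of all its derivatives. Put $\Lambda=R/(2p\sqrt d)$. Let $\mathcal E$ be the space of functions
\[
F(y)=e(R\omega\cdot y)\,U(y),\qquad U=\bigl(\Lambda^{-|\gamma|}\partial^\gamma u\bigr)_\gamma,
\]
where $\gamma$ runs over all multi-indices, $u\in L^p(\R^d)$, and $\spt\wh u\subset B(0,cR)$. This space is invariant under translations. We write $\|\cdot\|$ for the $\ell^2$ norm in $\gamma$.

Since $2\pi cR=\Lambda/2$, Bernstein's inequality shows that $F$ takes values in $\ell^2$ and that $\bigl\|\,\|F\|\,\bigr\|_p\le2^d\|u\|_p$. Differentiation shifts the index $\gamma$, so each first partial derivative of $U$ has norm at most $\Lambda\|U\|$ at every point. Gronwall's inequality then gives
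\begin{equation}\label{eq:translate}
\|F(y+v)-e(R\omega\cdot v)F(y)\|\le\frac{R|v|}p\|F(y)\|,\qquad F\in\mathcal E,\quad|v|\le1/R.
\end{equation}
In particular, for these $v$,
\begin{equation}\label{eq:translate2}
\|F(y+v)\|\le(1+1/p)\|F(y)\|,\qquad\|F(y+v)-F(y)\|\le8C_0R|v|\,\|F(y)\|.
\end{equation}

Let $\mathbf f_x\in\mathcal E$ be the element whose entry at $\gamma=0$ is $f_x$. For a cube $Q$ with centre $x_Q$, put
\[
F_Q(g,y)=\frac1{\mu(Q)}\int_Q\mathbf f_x\bigl(y+g(x-x_Q)\bigr)\,d\mu(x).
\]
Then $F_Q(g,\cdot)\in\mathcal E$. By downward induction on $j$, we construct Borel functions $M_{Q,I}$, for $Q\in\mathcal Q_j$ and $I\in\mathcal I_{j-1}$, such that
\begin{equation}\label{eq:majorant}
\|F_Q(g,y)\|\le M_{Q,I}(y),\qquad
\|F_Q(g,y)-F_Q(g',y)\|\le\frac{|g-g'|}{\rho_j}M_{Q,I}(y)
\end{equation}
for all $g,g'\in I$ and $y\in\R^d$. For $j=N$, by \eqref{eq:small} and \eqref{eq:translate2}, we may take
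\begin{equation}\label{eq:base}
M_{Q,I}(y)=\frac2{\mu(Q)}\int_Q\bigl\|\mathbf f_x\bigl(y+g_I(x-x_Q)\bigr)\bigr\|\,d\mu(x).
\end{equation}

Now let $0\le j<N$, and fix $Q\in\mathcal Q_j$, $J\in\mathcal I_j$, and $y\in\R^d$. For each child $P\in\mathcal Q_{j+1}$ of $Q$, put
\begin{gather*}
w_P=\frac{\mu(P)}{\mu(Q)},\qquad v_P=x_P-x_Q,\qquad G_P(g)=F_P(g,y+gv_P),\\
M_P=(1+1/p)M_{P,J}(y+g_Jv_P).
\end{gather*}
Also put
\[
G(g)=F_Q(g,y)=\sum_Pw_PG_P(g),\qquad M=\Bigl(\sum_Pw_PM_P^2\Bigr)^{1/2}.
\]
For $g,g'\in J$, we claim that
\begin{equation}\label{eq:child}
\|G_P(g)\|\le M_P,\qquad
\bigl\|G_P(g)-e\bigl(R\omega\cdot(g-g')v_P\bigr)G_P(g')\bigr\|\le\frac2K\frac{|g-g'|}{\rho_j}M_P.
\end{equation}
The first bound follows from \eqref{eq:small}, \eqref{eq:translate2}, and \eqref{eq:majorant} at level $j+1$. The same three inequalities, applied to $F_P(g,\cdot)-F_P(g',\cdot)\in\mathcal E$, give
\[
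\|G_P(g)-F_P(g',y+gv_P)\|\le\frac{|g-g'|}{K\rho_j}M_P.
\]
Applying \eqref{eq:translate} to $F_P(g',\cdot)$ at the point $y+g'v_P$, and using $p\ge K$, we get the second bound.

By \eqref{eq:small}, the scalar in \eqref{eq:child} differs from one by at most $|g-g'|/(8\rho_j)$. Since $\sum w_PM_P\le M$ and $K\ge8$, we conclude that
\begin{equation}\label{eq:parent}
\|G(g)\|\le M,\qquad\|G(g)-G(g')\|\le\frac{|g-g'|}{2\rho_j}M,\qquad g,g'\in J.
\end{equation}
Call $g\in J$ \emph{resonant} if $\|G(g)\|^2>(1-\delta)M^2$. For $I\in\mathcal I_{j-1}$ contained in $J$, define
\[
M_{Q,I}(y)=\begin{cases}M,&\text{if $I$ contains a resonant point},\\ (1-\delta)^{1/2}M,&\text{otherwise}.\end{cases}
\]
Since $(1-\delta)^{1/2}\ge1/2$, the bounds \eqref{eq:majorant} follow from \eqref{eq:parent}. As $F_Q$ is continuous, resonance can be tested on a countable dense subset of $I$, so $M_{Q,I}$ is Borel.

\subsection{Counting resonant cells}

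For $0\le j<N$, define
\[
n(j)=\begin{cases}
n_1,&\text{if }2C_0Ka\le\rho_j\le(2C_0K)^{-1},\\
n_2,&\text{if }C_0/R\le\rho_j\le a(C_0K)^{-1},\\
dk+k,&\text{otherwise}.
\end{cases}
\]
The first case occurs at most $\log_K(1/a)$ times, and the second at most $\log_K(aR)$ times. The third occurs a bounded number of times, since $1/R\lesssim\rho_j\le1$. Hence
\begin{equation}\label{eq:levels}
\prod_{j<N}K^{n(j)}\lesssim a^{-n_1}(aR)^{n_2}.
\end{equation}
Transversal spaces have dimension at least $k$, so $n(j)\ge k$ in all cases.

\begin{lemma}\label{lem:count}
With $Q,J,y$ as above, at most $C_2K^{n(j)-q(Q)}$ cells of $\mathcal I_{j-1}$ contain a resonant point of $J$.
\end{lemma}

\begin{proof}
This is trivial in the third case of the definition of $n(j)$, so consider the first two. Call a child $P$ \emph{heavy} if $w_P\ge w$. If $g$ is resonant, then
\[
\sum_Pw_P\Bigl(\|G_P(g)-G(g)\|^2+M_P^2-\|G_P(g)\|^2\Bigr)=M^2-\|G(g)\|^2<wK^{-2}M^2.
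\]
Recall that $\|G_P(g)\|\le M_P$. For heavy $P$, it follows that $\|G_P(g)-G(g)\|\le M/K$ and
\[
M_P^2\le\|G_P(g)\|^2+K^{-2}M^2\le4M^2.
\]
Let $g,g'\in J$ both be resonant, and put $\zeta=(g-g')^T\omega$. By \eqref{eq:child},
\[
\|G(g)-e(R\zeta\cdot v_P)G(g')\|\le6M/K
\]
for every heavy $P$. Since $\|G(g')\|>M/2$, any two heavy children $P,P'$ satisfy $|e(R\zeta\cdot v_P)-e(R\zeta\cdot v_{P'})|\le24/K$. Both phases have absolute value at most $1/64$, by \eqref{eq:small}. Therefore
\begin{equation}\label{eq:phase}
R|\zeta\cdot(x_P-x_{P'})|\le6/K.
\end{equation}

We next find enough heavy children. Let $q=q(Q)$, and suppose that $q\ge1$. Let $y_0\in A$ attain the maximum in the definition of $q(Q)$. We can successively choose $y_1,\dots,y_q\in A\cap B(y_0,2^{-h}\ell_j)$, each at distance more than $\eta2^{-h}\ell_j$ from the affine hull of its predecessors. Since $K\ge2^h$, each ball $B(y_l,\ell_j/K)$ lies in $Q$. It meets at most $3^k$ children, so by \eqref{eq:doubling} it meets a heavy one. As $|\zeta|\le C_0\rho_j$, \eqref{eq:phase} shows that $|\zeta\cdot(y_l-y_0)|$ is at most a constant, depending on $k$ and $C_0$, times $\rho_{j-1}\ell_j$. Let $W$ be the $q$-dimensional span of the vectors $y_l-y_0$, and let $\pi_W$ be the orthogonal projection onto it. By the quantitative independence of these vectors,
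\begin{equation}\label{eq:constraint}
|\pi_W(g-g')^T\omega|\le C_1\rho_{j-1}.
\end{equation}
If $q=0$, this holds with $W=\{0\}$.

Fix a resonant $g'$. By (A1) or (A2), and the restrictions on $\rho_j$, the cell $J$ lies within $\rho_{j-1}$ of $g'+\mathcal X$, where $\mathcal X$ is transversal and has dimension $n(j)$. The map $X\mapsto\pi_WX^T\omega$ takes $\mathcal X$ onto $W$, and every unit vector of $W$ has a preimage of norm at most $C_0$. Its kernel $\mathcal X_0$ has dimension $n(j)-q$. By \eqref{eq:constraint}, every resonant $g$ lies within $(1+C_0(C_0+C_1))\rho_{j-1}$ of $g'+\mathcal X_0$. It also lies within $K\rho_{j-1}$ of $g'$. These two conditions give the stated count.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cancel}]
By Lemma~\ref{lem:count}, \eqref{eq:p}, and Jensen's inequality,
\[
\sum_{I\subset J}M_{Q,I}(y)^p\le\bigl(C_2K^{n(j)-q(Q)}+1\bigr)M^p
\le C_3K^{n(j)-q(Q)}\sum_Pw_PM_{P,J}(y+g_Jv_P)^p.
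\]
Here we used $(1+1/p)^p\le3$. Put $S(Q)=\sum_{I\in\mathcal I_{j-1}}\|M_{Q,I}\|_p^p$ for $Q\in\mathcal Q_j$. Integrating in $y$ and summing over $J$ gives
\[
S(Q)\le C_3K^{n(j)-q(Q)}\sum_Pw_PS(P).
\]
The family $\mathcal I_{N-1}$ has $O_K(1)$ members, so \eqref{eq:base} gives $\mu(Q)S(Q)\lesssim\int_Q\|f_x\|_p^p\,d\mu$ for $Q\in\mathcal Q_N$. We iterate and use \eqref{eq:grid} and \eqref{eq:levels}:
\[
\sum_{Q\in\mathcal Q_0}\mu(Q)S(Q)
\lesssim C_3^N\int\prod_{j<N}K^{n(j)-q(Q_j(x))}\,\|f_x\|_p^p\,d\mu(x)
\lesssim C_3^Na^{-n_1}(aR)^{n_2}R^{\eps/2-s}\|f\|_p^p.
\]
Since $C_3$ does not depend on $K$, we may choose $K$ with $C_3\le K^{\eps/2}$. Then $C_3^N\lesssim R^{\eps/2}$.

Finally, $T_\mu f(g,z)$ is the entry at $\gamma=0$ of $\sum_{Q\in\mathcal Q_0}\mu(Q)F_Q(g,z+gx_Q)$. Hence, for $g\in I\in\mathcal I_{-1}$,
\[
\|T_\mu f(g,\cdot)\|_p^p\le\sum_{Q\in\mathcal Q_0}\mu(Q)\|M_{Q,I}\|_p^p.
\]
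These cells have diameter at most $1/R$. Integrating with respect to $\lambda$ proves \eqref{eq:cancel}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:similarity}}\label{sec:proof}

In this section, we verify (A1) and (A2) for rotations and deduce the packing theorems. The estimate we need is the following.

\begin{proposition}\label{prop:smoothing}
Let $1\le k\le d$, and let $\kappa$ be as in \eqref{eq:beta}. Let $\mu$ be a doubling probability measure whose support is an $s$-spanning subset of $V=\R^k\times\{0\}\subset\R^d$. Then $\mu$ is $\beta$-smoothing for every $\beta<s-\kappa$.
\end{proposition}

We will use the following fact twice. If $v\in\R^k$ is nonzero, then every $\zeta\in\R^k$ can be written as
\begin{equation}\label{eq:skew}
\zeta=(tI+B)^Tv,\qquad t\in\R,\quad B^T=-B,\quad|t|+|B|\lesssim|\zeta|/|v|.
\end{equation}
Indeed, $t$ supplies the component of $\zeta$ along $v$, and $B$ supplies the orthogonal component.

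\subsection{The case \texorpdfstring{$k=d$}{k=d}}\label{subsec:full}

Take $\mathcal G=O(d)$, $a=1$, and $1/2\le|\omega|\le2$. Then (A1) is vacuous. For $g_0\in\mathcal G$, the space
\[
\mathcal X=\{g_0(tI+B):t\in\R,\ B^T=-B\}
\]
has dimension $m+1$, contains the tangent space of $\mathcal G$ at $g_0$, and is transversal by \eqref{eq:skew}. So (A2) holds with $n_2=m+1$. Let $\lambda$ be Haar measure, for which $\lambda(B(g,1/R))\lesssim R^{-m}$. A smooth partition of unity splits any $f$ of frequency $R$ into boundedly many pieces to which Proposition~\ref{prop:cancel} applies. This gives \eqref{eq:smoothing} with $\beta=s-1-\eps$, as required.

The same argument applies to $\mathcal G=\{rg:r_0\le r\le r_1,\ g\in O(d)\}$, where $0<r_0<r_1$. Now $\lambda$ is the image of $dg\,dr$, and $\lambda(B(g,1/R))\lesssim R^{-m-1}$. Thus, for $f$ of frequency $R$,
\begin{equation}\label{eq:sim}
\int_{r_0}^{r_1}\int_{O(d)}\int_{\R^d}|T_\mu f(rg,z)|^p\,dz\,dg\,dr\lesssim R^{\eps-s}\|f\|_p^p.
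\end{equation}

\subsection{The case \texorpdfstring{$k<d$}{k<d}}

Let $f$ have frequency $R$, and let $\alpha_0$ be the least dyadic number with $\alpha_0\ge R^{-1/2}$. We will write $T_\mu f=\sum_\alpha T^\alpha f$, with $\alpha$ dyadic in $[\alpha_0,1]$, and prove that
\begin{equation}\label{eq:angle}
\|T^\alpha f\|_p^p\lesssim\alpha^{d-k-2}R^{\eps-s}\|f\|_p^p.
\end{equation}
This suffices, because $\alpha^{d-k-2}\le R^\kappa$ and there are $O(\log2R)$ terms. The term $T^\alpha f$ will contain the frequencies at angle about $\alpha$ from the plane $gV$.

\emph{The decomposition.} Let $0<c_1\le1/8$ be a small constant depending on $d$. Give the Grassmannian of $k$-planes the operator norm metric $\|\pi_U-\pi_{U'}\|$. Let $\mathcal U_\alpha$ be a maximal $c_1\alpha$-separated set in it, and let $U_\alpha(g)\in\mathcal U_\alpha$ be a Borel choice of a plane within $c_1\alpha$ of $gV$. Fix a smooth function $\phi$ that equals one on $[0,2]$ and vanishes on $[3,\infty)$. Let $S_{U,\alpha}$ be the Fourier multiplier with symbol $\phi(\dist(\xi,U)/(\alpha R))$. It is convolution with a measure of uniformly bounded total variation, and $S_{U,1}f_x=f_x$. For each $g$, we therefore have
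\[
f_x=S_{U_{\alpha_0}(g),\alpha_0}f_x+\sum_{\alpha_0<\alpha\le1}\bigl(S_{U_\alpha(g),\alpha}-S_{U_{\alpha/2}(g),\alpha/2}\bigr)f_x.
\]
Let $T^\alpha f(g,z)$ be the contribution to $T_\mu f(g,z)$ of the term indexed by $\alpha$.

Let $\mathcal S_\alpha$ be the family of operators that occur in this term as $g$ varies. Each $S\in\mathcal S_\alpha$ is attached to a plane $U\in\mathcal U_\alpha$, and boundedly many are attached to each plane. On the annulus $R/2\le|\xi|\le2R$, the symbol of $S$ is supported where
\begin{equation}\label{eq:support}
\dist(\xi,U)\le3\alpha R,\qquad\text{and}\qquad\dist(\xi,U)\ge\alpha R/2\quad\text{if }\alpha>\alpha_0.
\end{equation}
The Grassmannian has dimension $k(d-k)$. For fixed $\xi\neq0$, the planes with $\dist(\xi,U)\lesssim\alpha|\xi|$ form a set of measure $O(\alpha^{d-k})$; see \cite[Lemma 3.11]{MattilaBook}. So at each point of the annulus, at most $O(\alpha^{-(k-1)(d-k)})$ symbols are nonzero. We insert a smooth cutoff to a slightly larger annulus and interpolate between $L^2$ and $L^\infty$. This gives
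\begin{equation}\label{eq:overlap}
\sum_{S\in\mathcal S_\alpha}\|Sf\|_p^p\lesssim\alpha^{-(k-1)(d-k)}\|f\|_p^p.
\end{equation}
Hence \eqref{eq:angle} will follow if we prove, for each $S$ and its plane $U$, that
\begin{equation}\label{eq:oneplane}
\int_{\|\pi_{gV}-\pi_U\|\le c_1\alpha}\|T_\mu(Sf)(g,\cdot)\|_p^p\,dg\lesssim\alpha^{k(d-k)-2}R^{\eps-s}\|Sf\|_p^p.
\end{equation}

\emph{The rescaling.} By invariance of Haar measure, we may assume that $U=V$. For $g$ as in \eqref{eq:oneplane}, polar decomposition gives
\[
g|_V=\begin{pmatrix}O(I-Y^TY)^{1/2}\\ Y\end{pmatrix},\qquad O\in O(k),\quad\|Y\|\le c_1\alpha.
\]
The pair $(O,Y)$ is a smooth parametrization of an open set of orthonormal $k$-frames. So the image of Haar measure has bounded density with respect to $dO\,dY$.

Let $D(y',y'')=(y',\alpha y'')$ on $\R^k\times\R^{d-k}$, and put $\tilde f_x=(Sf_x)\circ D^{-1}$. Then $T_\mu(Sf)(g,z)=T_\mu\tilde f(Dg|_V,Dz)$, and the Jacobian of $D$ cancels from the two sides of \eqref{eq:oneplane}. With $Z=\alpha Y$, the matrices $Dg|_V$ lie in
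\[
\mathcal G=\left\{\begin{pmatrix}O\,\Sigma(Z)\\ Z\end{pmatrix}:O\in O(k),\ \|Z\|\le c_1\alpha^2\right\},
\qquad\Sigma(Z)=(I-\alpha^{-2}Z^TZ)^{1/2}.
\]
On this range of $Z$,
\begin{equation}\label{eq:Sigma}
|\Sigma-I|\lesssim\alpha^2,\qquad|\nabla\Sigma|\lesssim c_1,\qquad|\nabla^2\Sigma|\lesssim\alpha^{-2},
\end{equation}
with constants depending only on $d$. In particular, $(O,Z)$ is a uniformly bi-Lipschitz parametrization of $\mathcal G$. Put $m_k=k(k-1)/2$. The image $\lambda$ on $\mathcal G$ of the restricted Haar measure then satisfies
\begin{equation}\label{eq:lambda}
\lambda(B(g,1/R))\lesssim R^{-m_k}(\alpha R)^{-k(d-k)}.
\end{equation}

The frequencies of $\tilde f_x$ are the points $R\omega=(\xi',\xi''/\alpha)$, where $\xi$ lies in the annulus and satisfies \eqref{eq:support}. Thus
\begin{equation}\label{eq:omega}
|\omega|\le4,\qquad|\omega'|\ge\tfrac14\ \text{ if }\alpha\le\tfrac1{12},\qquad|\omega''|\ge\tfrac12\ \text{ if }\alpha>\alpha_0.
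\end{equation}
We claim that (A1) and (A2) hold for all such $\omega$, with a constant $C_0\ge144$ depending only on $d$, and with
\[
a=\alpha^2,\qquad n_1=m_k+1,\qquad n_2=m_k+k(d-k).
\]
Let $g_0\in\mathcal G$ have parameters $(O_0,Z_0)$.

Condition (A1) is vacuous unless $\alpha\le1/12$. In that case, let $\mathcal X$ consist of the matrices with upper block $O_0(tI+B)$, where $B^T=-B$, and lower block zero. It is transversal by \eqref{eq:skew} and \eqref{eq:omega}. The set $\mathcal G$ lies within $O(\alpha^2)$ of $O(k)\times\{0\}$, and $\mathcal X$ contains the tangent space of the latter at $O_0$. This proves (A1).

Condition (A2) is vacuous unless $\alpha>\alpha_0$. In that case, let $\mathcal X$ be the tangent space of $\mathcal G$ at $g_0$. The distance bound follows from Taylor's theorem and \eqref{eq:Sigma}. Given $\zeta\in\R^k$, vary $Z$ in the direction $\omega''\zeta^T/|\omega''|^2$, keeping $O$ fixed. By \eqref{eq:Sigma} and \eqref{eq:omega}, the resulting tangent vector $X$ satisfies $|X|\lesssim|\zeta|$ and
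\[
X^T\omega=\zeta+O(c_1|\zeta|).
\]
For small $c_1$, the linear map $\zeta\mapsto X^T\omega$ has an inverse of norm at most two. So $\mathcal X$ is transversal, which proves (A2).

Now split $\tilde f$ into boundedly many pieces with Fourier supports in balls $B(R\omega,cR)$, where $\omega$ satisfies \eqref{eq:omega}. By Proposition~\ref{prop:cancel} and \eqref{eq:lambda}, the left-hand side of \eqref{eq:oneplane} is at most $CR^{\eps-s}\|Sf\|_p^p$ times
\[
R^{-m_k}(\alpha R)^{-k(d-k)}\cdot\alpha^{-2(m_k+1)}(\alpha^2R)^{m_k+k(d-k)}=\alpha^{k(d-k)-2}.
\]
The exponent $p$ does not depend on $\alpha$, $S$, or $R$. This proves \eqref{eq:oneplane} and completes the proof of Proposition~\ref{prop:smoothing}.

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Moving $E$ by a fixed rigid motion amounts to translating $\Theta$ on the right, which preserves its dimension. So we may assume that the affine hull of $E$ is $V$. For every $\beta<\beta(E)$, the set $E$ carries a compactly supported $\beta$-smoothing probability measure. This is trivial if $\beta\le0$. Otherwise it follows from Lemma~\ref{lem:L2}, or from Proposition~\ref{prop:smoothing} applied to a doubling measure on a spanning subset of $E$. Also, $\Theta$ carries a compactly supported $t$-Frostman probability measure for $t=0$ and for every positive $t<\dimH\Theta$. Choose $\beta$ and $t$ so that the strict inequality in the hypothesis is preserved, and apply Lemma~\ref{lem:transfer}.
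\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:similarity}]
Choose a compactly supported Frostman measure on $\Omega$ and an interval $(r_0,r_1)$ containing the scales in its support. The proof of Lemma~\ref{lem:transfer} applies on the $(n+1)$-dimensional manifold $\Sim(\R^d)$, with \eqref{eq:sim} in place of \eqref{eq:smoothing} and with $n+1,m+1$ in place of $n,m$. In \eqref{eq:sim}, the exponent $s-\eps$ can be taken arbitrarily close to $\dimsp E$. This gives both assertions.
\end{proof}

\section{Sharpness examples}\label{sec:examples}

In this section, we prove Theorem~\ref{thm:lower} and Corollaries~\ref{cor:regular} and~\ref{cor:plane}. For $S\subset\N$, let
\[
C(S)=\Bigl\{\sum_{j\in S}\epsilon_j2^{-j}:\epsilon_j\in\{0,1\}\Bigr\}.
\]
We use two standard facts. The product $\prod_iC(S_i)$ has Hausdorff dimension equal to the lower limit of $N^{-1}\sum_i|S_i\cap[1,N]|$. It is $s$-Ahlfors regular if $\sum_i|S_i\cap[1,N]|=sN+O(1)$. Throughout this section, $N_j=2^{j^2}$.

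\subsection{Families with a common normal direction}

The following is a variant of \cite[Proposition 6.2]{CPS}, which is based on an example in \cite{IMPPSS}.

\begin{proposition}\label{prop:easy}
If $E$ lies in a $k$-plane with $k<d$, then $t_*(E)\ge n-k$. For each $s\in(d-1,d)$, there is an $s$-Ahlfors regular set with $t_*(E)\ge m+1$. For $s=d-1/2$, it can be taken self-similar.
\end{proposition}

\begin{proof}
Let $Z=C(\N\setminus\bigcup_j(N_j,N_j+j])$, a null set of dimension one. If $E\subset V=\R^k\times\{0\}$, take
\[
\Theta=\{g:g^Te_d\perp V\}\times([0,1]^{d-1}\times Z).
\]
Then $\dimH\Theta=n-k$ and $\Theta(E)\subset\R^{d-1}\times Z$.

For the second assertion, choose $S$ with $|S\cap[1,N]|=(s-d+1)N+O(1)$, and take
\[
E=[0,1]^{d-1}\times C(S),\qquad\Theta=\{g:ge_d=e_d\}\times([0,1]^{d-1}\times Z).
\]
Then $\dimH\Theta=m+1$ and $\Theta(E)\subset\R^{d-1}\times(C(S)+Z)$. The sumset is covered by $O(2^{N_j+(s-d+1)j})$ intervals of length $2^{1-N_j-j}$, so it is null. When $s=d-1/2$, take $S$ to be the even numbers.
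\end{proof}

\subsection{From concentrated families to large families}

The remaining examples start from families that have large energy and a very small union. We spread them over the group by random translations. This device goes back at least to Stein \cite{Stein}, and averages of translated copies are also used in \cite{MPST}.

We use the left-invariant distance $|\theta-\theta'|=(|g-g'|^2+|z-z'|^2)^{1/2}$ and the bi-invariant measure $d\theta=dg\,dz$. A \emph{density} is a bounded, nonnegative, compactly supported function on $\Isom(\R^d)$ of integral one. For $0<t<n$, it has finite energy
\[
I_t(\psi)=\iint|\theta-\theta'|^{-t}\psi(\theta)\psi(\theta')\,d\theta\,d\theta'.
\]

\begin{lemma}\label{lem:amplify}
Let $0<t<n$ and $0<\eps\le1$, and let $\psi$ be a density supported in $O(d)\times B(0,1)$. There is $\eps'>0$ with the following property. Let $E_0\subset\R^d$ be compact. Suppose that a compact set $\Theta_0\subset O(d)\times B(0,d+1)$ supports a density $\chi$ with
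\[
I_t(\chi)\,\Leb^d(\Theta_0(E_0))\le\eps'.
\]
Then there is a density $\psi'$ such that
\[
\spt\psi'\subset\spt\psi,\qquad I_t(\psi')\le(1+\eps)I_t(\psi),\qquad\Leb^d\bigl((\spt\psi')(E_0)\bigr)\le\eps.
\]
\end{lemma}

\begin{proof}
Let $M=\lceil\Lambda I_t(\chi)\rceil$, where $\Lambda$ is large. Note that $I_t(\chi)\gtrsim1$. Choose $\theta_1,\dots,\theta_M$ independently and uniformly in $\mathcal B=O(d)\times B(0,d+2)$, and put
\[
\tilde\psi(\theta)=\psi(\theta)\,\frac{|\mathcal B|}M\sum_{i=1}^M\chi(\theta_i^{-1}\theta).
\]
If $\theta\in\spt\psi$, then $\theta\Theta_0^{-1}\subset\mathcal B$, so $\chi(\theta_i^{-1}\theta)$ has mean $1/|\mathcal B|$. Hence $\int\tilde\psi$ has mean one and variance $O_\psi(1/M)$. Separating the diagonal terms in the energy gives
\[
\mathbb E\,I_t(\tilde\psi)\le I_t(\psi)+O_\psi(I_t(\chi)/M).
\]
Take $\Lambda$ large in terms of $\psi$, $t$, and $\eps$. By Markov's inequality, $I_t(\tilde\psi)\le(1+\eps/2)I_t(\psi)$ with probability at least $\eps/6$. By Chebyshev's inequality, $\int\tilde\psi\ge1-\eps/10$ with probability greater than $1-\eps/6$. Choose an outcome with both properties, and normalize $\tilde\psi$ to obtain $\psi'$. The energy bound follows. Since $\spt\psi'\subset\bigcup_i\theta_i\Theta_0$, we have $\Leb^d((\spt\psi')(E_0))\le M\Leb^d(\Theta_0(E_0))\lesssim\Lambda\eps'$. This is at most $\eps$ if $\eps'$ is small.
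\end{proof}

Suppose that we apply the lemma repeatedly, with $\eps=2^{-l}$ at step $l$. We obtain densities $\psi_l$ with decreasing supports and bounded energies. A weak limit of them is a probability measure of finite $t$-energy, so
\begin{equation}\label{eq:limit}
\Theta=\bigcap_l\spt\psi_l\quad\text{satisfies}\quad\dimH\Theta\ge t.
\end{equation}
In particular, $t_*(E)\ge t$ if $E$ is compact and $I_t(\chi)\Leb^d(\Theta_0(E))$ can be made arbitrarily small.

We apply this to one model family. Let $\rho$ be small, $\rho^2\le\Delta,\lambda\le\rho$, and $0\le c\le1$. Let $\Theta_0$ consist of the motions $x\mapsto g(x-ce_1)+z$ for which
\[
z\in[0,1]^d,\qquad z_d\in\lambda\Z+[0,\rho^2],\qquad
|g^Te_d-e_d-\varphi e_1|\le2\rho^2\ \text{ for some }\varphi\in\Delta\Z\cap[0,\rho].
\]
For $x\in[0,1]^d$, such a motion $\theta$ satisfies
\begin{equation}\label{eq:last}
\theta(x)_d\in x_d+\varphi(x_1-c)+\lambda\Z+O(\rho^2).
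\end{equation}

\begin{lemma}\label{lem:model}
Let $\chi$ be the normalized indicator of $\Theta_0$, and let $t=m+1+\gamma$ with $0<\gamma<1$. Then
\[
I_t(\chi)\lesssim\rho^{-\gamma}+\Delta\lambda\rho^{-3-2\gamma}.
\]
\end{lemma}

\begin{proof}
Right translation by $x\mapsto x-ce_1$ preserves measure and is uniformly bi-Lipschitz, so we may take $c=0$. The vector $g^Te_d$ ranges over about $\rho/\Delta$ boundedly overlapping caps of radius about $\rho^2$, and the fibres of $g\mapsto g^Te_d$ have dimension $m-d+1$. For $r\ge\rho^2$, a ball of radius $r$ therefore has mass at most a constant times
\[
r^{m-d+1}\min\{1,(r+\Delta)/\rho\}\cdot r^{d-1}(r+\lambda).
\]
Multiply by $r^{-t}$ and sum over dyadic $r$. The range $r\ge\rho$ contributes $O(\rho^{-\gamma})$. The range $\rho^2\le r\le\rho$ contributes at most a constant times
\[
\rho^{-1}\sum_r\bigl(r^{1-\gamma}+(\Delta+\lambda)r^{-\gamma}+\Delta\lambda r^{-1-\gamma}\bigr)\lesssim\rho^{-\gamma}+\Delta\lambda\rho^{-3-2\gamma},
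\]
because $\Delta+\lambda\le2\Delta\lambda\rho^{-2}$. Finally, $\chi\lesssim\Delta\lambda\rho^{-2d-1}$, so the range $r\le\rho^2$ contributes $O(\Delta\lambda\rho^{-2d-1}\rho^{2(n-t)})=O(\Delta\lambda\rho^{-3-2\gamma})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower} and the corollaries}

Part (i) uses the train tracks of Katz and Tao \cite{KT}; see also \cite{GIOW}. Part (ii) uses an arithmetic structure like that in the exceptional projections of Kaufman and Mattila \cite{KM}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We begin with (ii). Put $M_j=\lfloor(d-s)N_j/3\rfloor$ and
\begin{gather*}
S_1=\N\setminus\bigcup_j(N_j-3M_j,N_j],\qquad S_2=\N\setminus\bigcup_j(2N_j-M_j,2N_j],\\
E=C(S_1)\times[0,1]^{d-2}\times C(S_2).
\end{gather*}
The number of digits removed up to position $N$, divided by $N$, has upper limit $d-s$, attained along $N=N_j$. So $\dimH E=s$. In the model family, take
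\[
c=0,\qquad\rho=2^{-N_j},\qquad\lambda=2^{M_j}\rho^2,\qquad\Delta=2^{-2M_j}\rho.
\]
For $x\in E$, we have $x_1\in2^{3M_j}\rho\Z+[0,\rho]$. Hence both $\varphi x_1$ and $x_d$ lie in $\lambda\Z+[0,\rho^2]$. By \eqref{eq:last}, $\Leb^d(\Theta_0(E))\lesssim\rho^2/\lambda=2^{-M_j}$. Lemma~\ref{lem:model} now gives
\[
I_t(\chi)\,\Leb^d(\Theta_0(E))\lesssim2^{-M_j}\rho^{-\gamma}+\bigl(2^{-M_j}\rho^{-\gamma}\bigr)^2.
\]
This tends to zero as $j\to\infty$ if $\gamma<(d-s)/3$, which proves (ii).

For (i), consider the train track
\[
E_{c,\rho}=\{x\in[0,1]^d:c\le x_1\le c+\rho,\ x_d\in\rho\Z+[0,\rho^2]\}.
\]
With $\lambda=\rho$ and $\Delta=\rho^2$, \eqref{eq:last} and Lemma~\ref{lem:model} give
\begin{equation}\label{eq:track}
I_t(\chi)\,\Leb^d(\Theta_0(E_{c,\rho}))\lesssim\rho^{1-2\gamma}.
\end{equation}
We build $E$ and the densities $\psi_l$ together, first for a fixed $\gamma<1/2$.

The construction takes place in the $(x_1,x_d)$-plane and proceeds in rounds, starting from the unit square. At the start of a round we have finitely many closed dyadic squares, which we treat one at a time. Let $Q$ be one of them, with side $2^{-i}$ and left edge on the line $x_1=c$. Choose $N>i$ and put $\rho=2^{-N}$. In generations $i+1,\dots,N$, replace each kept square in $Q$ by its two left children. In generations $N+1,\dots,2N$, replace each by its two lower children. The product of the resulting squares with $[0,1]^{d-2}$ lies in $E_{c,\rho}$. By \eqref{eq:track}, we can take $N$ so large that Lemma~\ref{lem:amplify} applies to the current density $\psi_{l-1}$, with $E_0=E_{c,\rho}$ and $\eps=2^{-l}$. This produces $\psi_l$. When all the squares have been treated, their replacements start the next round.

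Let $E$ be the product of the limit set with $[0,1]^{d-2}$. Every kept square has exactly two kept children. Giving equal mass to the kept squares of each generation shows that the limit set is $1$-Ahlfors regular, so $E$ is $(d-1)$-Ahlfors regular. The sets $E_0$ used in any one round cover $E$. If $\Theta$ is as in \eqref{eq:limit} and a round starts at step $l_0$, then $\Leb^d(\Theta(E))\le\sum_{l\ge l_0}2^{-l}$. Hence $\Theta(E)$ is null, and $t_*(E)\ge m+1+\gamma$.

To reach $\gamma=1/2$, take positive $\gamma_j\uparrow1/2$ and start a new sequence of densities for $\gamma_j$ in round $j$. Only finitely many sequences are active at each step, so one choice of $N$ serves them all. The resulting set has $t_*(E)\ge m+3/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
The upper bounds follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:dimension}. Proposition~\ref{prop:easy} gives all the lower bounds except the one for $k=d-1$. For that case, let $L\ge2$ and
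\[
E=\{0\}\times C(L\N)^{d-1}.
\]
This set is self-similar and spans a hyperplane. Take $c=0$, $\lambda=\rho=2^{-LN}$, and $\Delta=\rho^2$ in the model family. Modulo $\rho$, the set $C(L\N)$ is covered by $2^N$ intervals of length $\rho^2$. Hence $\Leb^d(\Theta_0(E))\lesssim\rho^{1-1/L}$, by \eqref{eq:last}. Since $I_t(\chi)\lesssim\rho^{-2\gamma}$, we get $t_*(E)\ge m+3/2-1/(2L)$. As $L$ is arbitrary, the constant $m+3/2$ cannot be lowered.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
The range $1<s<2$ is Corollary~\ref{cor:regular}(ii). If $1/2\le s\le1$, then $\beta_2(s)=1/2$, so $t_*(E)\le5/2$ for every Borel set of dimension $s$. For the lower bound, take the set constructed in Theorem~\ref{thm:lower}(i), and choose $S\subset\N$ with $|S\cap[1,N]|=sN+O(1)$. In each generation outside $S$, keep only one of the two children of each square. This gives an $s$-Ahlfors regular subset. Passing to a subset cannot decrease $t_*$, which completes the proof.
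\end{proof}

\end{document}
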